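# Cosmic Microwave Background Spectra from Quantum Depletion for Arbitrary Inflaton Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the corpuscular model of Dvali and Gomez, the graviton condensate that forms the inflationary background is slowly depleted. Casadio, Kühnel and Orlandi computed the effect on the cosmic microwave background numerically for a quadratic potential, and conjectured that its sign and its growth towards low multipoles are generic. We solve the master equation for an arbitrary potential. The Hubble rate at horizon exit is always lowered. For log-concave potentials we find the optimal bound on this effect, about $10^{-8}$ with present data. The growth towards low multipoles holds for the standard potentials but fails in general. Our main result is that a depleted history has a classical twin with exactly the same scalar spectrum, and with a tensor spectrum that differs by at most a constant times the depleted fraction of the condensate. Within the model, and for a depletion coefficient of order one, the power spectra therefore cannot reveal depletion unless the potential is known independently.

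## I. Introduction

Inflation accounts for the anisotropies of the cosmic microwave background (CMB) as quantum fluctuations on a classical background. Dvali and Gomez proposed that the background is itself a quantum state, made of a finite number of soft gravitons [1]. Scattering removes gravitons from this condensate, and they argued that the loss leaves cumulative, potentially measurable traces in the primordial spectra.

Casadio, Kühnel and Orlandi made this quantitative for the potential $m^2\phi^2/2$ by integrating the master equation numerically [2]. They found a suppression of power that scales roughly as $m^2$, increases towards large angular scales, and stays within cosmic variance. They expected the same sign and scale dependence for other potentials.

Later work treated monomial potentials in connection with eternal inflation [3], proposed a different depletion rate [4], estimated the tensor correction in a Starobinsky-like model [5], and considered very large numbers of particle species [6,7]. We know of no determination of the spectra for a general potential. In particular, it has remained open whether some potential makes depletion visible.

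In this paper we answer that question and settle the conjecture of Ref. [2]. Two ideas are borrowed. The first is that new physics during inflation must be sought in the relation between scalars and tensors, since the scalar spectrum can be fitted by the potential [8]. The second is that different expansion histories can share the same scalar mode equation [9,10]. What we add is a bound on the tensor spectrum of such a history which does not expand the mode functions in slow-roll parameters.

Section II recalls the model, and Sec. III solves its time evolution. In Sec. IV we derive the size and scale dependence of the corrections, and show that the CMB cannot isolate them. Section V discusses the scope of the results, and two appendices contain the proof of the main one. We use natural units with $8\pi G_{\rm N}=1$ unless stated otherwise.

## II. The Depleting Condensate

A Hubble patch contains $N=8\pi/H^2$ condensed gravitons. With $n=\ln a$, the master equation [1,2] reads

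$$
\frac{dN}{dn}=2\epsilon N-\gamma ,\qquad \epsilon=\frac12\left(\frac{V_{,\phi}}{V}\right)^2 . \tag{2.1}
$$

The field is tied to $N$ by $V(\phi)=3H^2$, and $\gamma>0$ is the number of gravitons lost per e-folding. Where a specific law is needed we take

$$
\gamma=c\,\epsilon^{-p},\qquad 0\le p\le \tfrac12 . \tag{2.2}
$$

The rate of Ref. [1] has $p=1/2$, and that of Ref. [4] has $p=0$. The equation integrated in Ref. [2] has $p=1/2$ and $c=1/\sqrt3$, and we use these values in all numerical estimates.

Let $\delta$ be the ratio of the two terms in Eq. (2.1), and let $f$ be the fraction of the condensate lost per e-folding:

$$
\delta=\frac{\gamma}{2\epsilon N},\qquad f=\frac{\gamma}{N}=2\epsilon\delta,\qquad \epsilon_H\equiv-\frac{d\ln H}{dn}=\epsilon\,(1-\delta). \tag{2.3}
$$

A point with $\delta=1$ is a fixed point. A history that reaches the end of inflation therefore has $\delta<1$ throughout. For $p=1/2$ this is the condition $\epsilon\gtrsim N^{-2/3}$ of Ref. [1].

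The spectra, evaluated at horizon exit $k=aH$, are

$$
\mathcal P_t=\frac{16}{\pi N},\qquad \mathcal P_s=\frac{1}{\pi N\epsilon_z},\qquad r=16\,\epsilon_z,\qquad \epsilon_z=\epsilon\,(1-\delta)^s . \tag{2.4}
$$

The master equation does not fix the exponent $s$, and three values are natural:

- $s=0$ gives $r\propto\epsilon$, the leading estimate in Refs. [1,2].
- $s=1$ is the usual formula with the actual flow parameter $\epsilon_H$.
- $s=2$ follows from the time delay $\zeta=-H\,\delta\phi/\dot\phi$ with $\delta\phi=H/2\pi$, because depletion reduces $\dot\phi$ by the factor $1-\delta$.

We allow any $s\in[0,2]$. Since $\epsilon(1-\delta)^2\le\epsilon_z\le\epsilon$, we always have

$$
|\epsilon_z-\epsilon_H|\le\epsilon\delta=f/2 . \tag{2.5}
$$

For the law (2.2), $f=c\,(N\epsilon)^{-p}N^{-(1-p)}$. Using $\epsilon\ge\epsilon_z$ in this expression gives the first of the following bounds, and using $\delta<1$ gives the second:

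$$
f\le\pi c\,\mathcal P_s^{\,p}\left(\frac{\mathcal P_t}{16}\right)^{1-p},\qquad f<2\left(\frac{c}{2N}\right)^{1/(1+p)} . \tag{2.6}
$$

Neither bound refers to the shape of the potential.

## III. Evolution of the Background

### A. General Potentials

Let $\phi$ increase uphill. We label points on the potential by the number $x$ of e-foldings that would remain without depletion, so that $d\phi/dx=V_{,\phi}/V$. Inflation ends at $x=0$, where $\epsilon=1$, and $0<\epsilon<1$ for $x>0$. Then

$$
N(x)=N_{\rm end}\exp\left(-2\int_0^x\epsilon\,dx'\right), \tag{3.1}
$$

and Eq. (2.1) becomes $dx/dn=-(1-\delta)$. The depleted history thus follows the classical path more slowly. From the point $x$ it needs $x+S(x)$ e-foldings, where

$$
S(x)=\int_0^x\frac{\delta}{1-\delta}\,dx' . \tag{3.2}
$$

We compare the depleted and classical histories with the same end point and the same subsequent evolution. Put $L=\ln(k_{\rm end}/k)$. A mode that exits at $x$ in the depleted history has $L=S(x)+\int_0^x(1-\epsilon)\,dx'$. Classically, the same mode exits at the point $x_{\rm cl}$ determined by

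$$
\int_x^{x_{\rm cl}}(1-\epsilon)\,dx'=S(x). \tag{3.3}
$$

We consider modes for which both exit points exist. The correction studied in Ref. [2] is then

$$
\Delta(k)\equiv1-\frac{H^2(k)}{H^2_{\rm cl}(k)}=1-\exp\left(-2\int_x^{x_{\rm cl}}\epsilon\,dx'\right). \tag{3.4}
$$

Along either history, $d\ln H^2/dL=2\epsilon_H/(1-\epsilon_H)$, which is an increasing function of $\epsilon_H$. Subtracting the two rates gives the following.

**Result 1.** *For every potential and every positive depletion rate, Eqs. (3.2)–(3.4) give the correction to all orders in $\gamma$, and $\Delta>0$ for $k<k_{\rm end}$. Its scale dependence is determined by*

$$
\operatorname{sign}\frac{d\Delta}{dL}=\operatorname{sign}\big\{\epsilon(x_{\rm cl})-\epsilon(x)\,[1-\delta(x)]\big\}. \tag{3.5}
$$

This proves the conjectured sign of $\Delta$.

### B. The Quadratic Potential

With $m$ in units of $G_{\rm N}^{-1/2}$, the quadratic potential has $\epsilon=m^2N/3=1/(2x+1)$. For $p=1/2$ this gives $\delta=(cm^2/6)\,\epsilon^{-5/2}$. Expanding the integrand of Eq. (3.2) in a geometric series, which converges because $\delta<1$, we obtain

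$$
S=\sum_{j\ge1}\left(\frac{cm^2}{6}\right)^{j}\frac{\epsilon^{-1-5j/2}-1}{5j+2},\qquad
\Delta=\frac{c\,m^2}{21}\,\frac{\epsilon^{-5/2}-\epsilon}{1-\epsilon}+O(m^4). \tag{3.6}
$$

This is the $m^2$ scaling seen numerically in Ref. [2], now with its coefficient and scale dependence.

## IV. Cosmological Observables

### A. Size of the Correction

We use the law (2.2) in this and the next two subsections. Define

$$
\epsilon_2=-\frac{d\ln\epsilon}{dx}=-2\,(\ln V)_{,\phi\phi}.
$$

Log-concave potentials are those with $\epsilon_2\ge0$, for which $\epsilon$ does not decrease in time.

Consider such a potential, and a mode that exits with values $\epsilon_*,\delta_*,f_*$ when $n_*$ e-foldings remain. At later times $\epsilon\ge\epsilon_*$. Since $\delta\propto\epsilon^{-1-p}/N$, we have $d\ln\delta/dn\le-2\epsilon_*(1-\delta)$. After a further $n'$ e-foldings, therefore,

$$
\frac{\delta}{1-\delta}\le\frac{\delta_*}{1-\delta_*}\,e^{-2\epsilon_*n'} .
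$$

Integrating $S=\int\delta\,dn'$ up to $n_*$ gives

$$
2\epsilon_*S\le-\ln\left[1-\delta_*\left(1-e^{-2\epsilon_*n_*}\right)\right].
$$

On $[x,x_{\rm cl}]$ we have $\epsilon\le\epsilon_*$, so Eqs. (3.3) and (3.4) yield $-\ln(1-\Delta)\le2\epsilon_*S/(1-\epsilon_*)$.

Each step is an equality for constant $\epsilon$. Equality is thus approached by an exponential potential whose final steepening occupies a vanishing range of $x$.

**Result 2.** *For every log-concave potential,*

$$
\Delta\le1-\left[1-\delta_*\left(1-e^{-2\epsilon_*n_*}\right)\right]^{1/(1-\epsilon_*)}\le\frac{n_*f_*}{1-\epsilon_*}. \tag{4.1}
$$

*The first bound is the best possible for given $\epsilon_*$, $\delta_*$ and $n_*$.*

The second bound follows from Bernoulli's inequality. For $p=1/2$, Eq. (2.6) gives $f_*\le(\pi c/4)A_s\sqrt r$. With $A_s=2.1\times10^{-9}$ [11], $r<0.036$ [12], $n_*\le60$ and $\epsilon_*\le0.01$, we find

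$$
\Delta<1.1\times10^{-8}. \tag{4.2}
$$

### B. Scale Dependence and the Scalar Spectrum

Suppose now that

$$
(\ln V)_{,\phi\phi}\le0\le(\ln V)_{,\phi\phi\phi}, \tag{4.3}
$$

so that both $\epsilon$ and $\epsilon_2$ are non-increasing in $x$. Direct differentiation shows that this includes:

- the monomials $\phi^q$;
- the plateaus $(1-e^{-\alpha\phi})^q$ and $\tanh^q(\alpha\phi)$;
- natural inflation, $\sin^2(\alpha\phi)$;
- the hilltops $1-[(\phi_0-\phi)/\phi_0]^q$ with $q\ge2$.

Below, $\epsilon$, $\epsilon_2$ and $\delta$ without arguments refer to the exit point $x$, where we assume $\epsilon\le1/2$ and $\epsilon_2\le1$.

The logarithmic slope $d\ln\delta/dx=(1+p)\epsilon_2+2\epsilon\equiv\lambda$ is non-increasing in $x$. Hence $\delta(x-y)\le\delta\,e^{-\lambda y}$ for $0\le y\le x$, and

$$
S<\int_0^\infty\frac{\delta e^{-\lambda y}}{1-\delta e^{-\lambda y}}\,dy=-\frac{\ln(1-\delta)}{\lambda},\qquad
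x_{\rm cl}-x<-\frac{\ln(1-\delta)}{(1-\epsilon)\lambda}. \tag{4.4}
$$

Our assumptions give $\epsilon_2\le2(1-\epsilon)$, which implies $\epsilon_2\le(1-\epsilon)\lambda$. It follows that

$$
0\le\ln\frac{\epsilon}{\epsilon(x_{\rm cl})}\le\epsilon_2\,(x_{\rm cl}-x)<-\ln(1-\delta). \tag{4.5}
$$

This fixes the sign in Eq. (3.5), and it bounds $r/r^{\rm cl}=(1-\delta)^s\epsilon/\epsilon(x_{\rm cl})$. For the scalars, Eq. (2.4) gives

$$
\frac{\mathcal P_s}{\mathcal P_s^{\rm cl}}=(1-\delta)^{-s}\exp\left[-\int_x^{x_{\rm cl}}\big(\epsilon_2(x')+2\epsilon(x')\big)\,dx'\right].
$$

The integrand is positive and is largest at $x$, so Eq. (4.4) applies again.

**Result 3.** *Under these assumptions $\Delta$ increases strictly towards large scales, and*

$$
(1-\delta)^{\theta-s}<\frac{\mathcal P_s}{\mathcal P_s^{\rm cl}}<(1-\delta)^{-s},\qquad
(1-\delta)^s\le\frac{r}{r^{\rm cl}}<(1-\delta)^{s-1}, \tag{4.6}
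$$

*where $\theta=(\epsilon_2+2\epsilon)/[(1-\epsilon)\lambda]\le2$.*

Scalar power is thus suppressed for $s=0$, but it is *enhanced* for the time-delay prescription $s=2$. The ratio $r$ is lowered for $s\ge1$ and cannot be lowered for $s=0$. The decrease of $r$ tabulated in Ref. [2] came from a different estimate, to which we return in Sec. V.

For any $s$, the relative deficit of scalar power is less than $2\delta$. For $p=1/2$ we have $\delta\le2\pi c\,\mathcal P_s/\sqrt r$. With $\mathcal P_s\le3\times10^{-9}$, a five per cent deficit at low multipoles would therefore require $r<2\times10^{-13}$.

### C. A Counterexample

The second inequality in Eq. (4.3) cannot be dropped. Let $\epsilon$ fall monotonically from $1$ to $\epsilon_0=10^{-4}$ on $0\le x\le2$, and set

$$
\epsilon=\epsilon_0\quad(2\le x\le47),\qquad \epsilon=\epsilon_0\,e^{-0.03\,(x-47)}\quad(x\ge47). \tag{4.7}
$$

This defines a log-concave potential through $\phi=\int\sqrt{2\epsilon}\,dx$ and $V\propto\exp(2\int\epsilon\,dx)$.

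Let the CMB modes exit at $x=47+y$, with $0\le y\le10$. They have $n_s\simeq0.970$ and $r\le1.6\times10^{-3}$. Normalising to $A_s$ gives $\delta$ of order $10^{-7}$.

Between $2$ and $x$, $\ln N$ changes by at most $0.011$. Since $1+p\le3/2$,

$$
S\ge\int_2^x\delta(x')\,dx'\ge\delta(x)\,e^{-0.011}\left[45\,e^{-0.045y}+\frac{1-e^{-0.045y}}{0.045}\right]>36\,\delta(x). \tag{4.8}
$$

The last step uses that the bracket decreases with $y$ and exceeds $36.7$ at $y=10$. As $x_{\rm cl}-x\ge S$, we obtain

$$
\epsilon(x_{\rm cl})\le\epsilon(x)\,e^{-1.08\,\delta}<\epsilon(x)\,(1-\delta)
$$

for any $\delta\le0.1$. By Eq. (3.5), $\Delta$ *decreases* towards large scales across the whole window. The inequalities are strict, so the corners in Eq. (4.7) can be smoothed.

The conjectured growth towards low multipoles is therefore false in general, even for log-concave potentials compatible with the data.

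### D. The Classical Twin

So far we have compared two histories on the same potential. An observer does not know the potential, and must ask whether *some* classical model gives the same spectra. The differences at stake are far smaller than the slow-roll corrections to Eq. (2.4), so we now use the full mode equations.

On an interval $n_i\le n\le n_f$, with primes denoting derivatives in conformal time $\eta$, these are

$$
(z^2\zeta')'+k^2z^2\zeta=0,\qquad (a^2h')'+k^2a^2h=0,\qquad z^2=2a^2\epsilon_z . \tag{4.9}
$$

The modes start in the instantaneous vacuum. This means $\zeta=1/(z\sqrt{2k})$ and $\zeta'=-ik\zeta$ at $n_i$, and likewise for $h$ with $a$ in place of $z$. The spectra are proportional to $k^3|\zeta|^2$ and $k^3|h|^2$ at $n_f$. At leading order in slow roll they reduce to Eq. (2.4).

A classical single-field model is characterised by $\epsilon_z=\epsilon_H$. Conversely, any history with $0<\epsilon_H<1$ is realised by a canonical scalar, with $d\phi/dn=-\sqrt{2\epsilon_H}$ and $V=(3-\epsilon_H)H^2$. We therefore measure the departure from classical behaviour by

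$$
J=2\int_{n_i}^{n_f}|\epsilon_z-\epsilon_H|\,dn\ \le\ F\equiv\int_{n_i}^{n_f}f\,dn , \tag{4.10}
$$

where the inequality is Eq. (2.5). The quantity $F$ is the depleted fraction accumulated over the interval.

**Result 4.** *Let $\epsilon_H$ and $\epsilon_z$ be arbitrary continuous functions with values in $(0,1/10]$, and let $J\le10^{-3}$. Then there is a classical model, with a single canonical inflaton, whose spectra satisfy*

$$
\tilde{\mathcal P}_s(k)=\mathcal P_s(k),\qquad \left|\ln\frac{\tilde{\mathcal P}_t(k)}{\mathcal P_t(k)}\right|\le37\,J \tag{4.11}
$$

*for all $k\ge2\,(aH)_{n_i}$. In particular, the right-hand side is at most $37F$ for every potential, every depletion rate and every $s\in[0,2]$.*

We construct this twin in Appendix A and bound its tensor spectrum in Appendix B. No condition is imposed on the derivatives of $\epsilon$, so features in the potential are allowed. For $s=1$ we have $J=0$, and both spectra are reproduced exactly.

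The linear dependence on $F$ is sharp at the level of Eq. (2.4). Take a band of width $L_b$ in $\ln k$, on which $\epsilon\le\bar\epsilon\le1/10$, and let $F\le10^{-3}$ refer to this band. For a classical model with the same $\mathcal P_s$, put $Y=\tilde N/N=\mathcal P_t/\tilde{\mathcal P}_t$. Its flow parameter must be $\epsilon_z/Y$, so

$$
\frac{dY}{d\ln k}=G(Y)\equiv\frac{2\epsilon_zY}{Y-\epsilon_z}-\frac{2\epsilon_HY}{1-\epsilon_H},\qquad
G(1)\,d\ln k=\frac{2(\epsilon_z-\epsilon_H)}{1-\epsilon_z}\,dn . \tag{4.12}
$$

The function $G$ decreases with $Y$. Hence $d|Y-1|/d\ln k\le|G(1)|$, and the solution starting from $Y=1$ obeys $|Y-1|\le F/(1-\bar\epsilon)$.

In the other direction, take $s=0$, for which $\int G(1)\,d\ln k\ge F$. Consider any solution with $b=\sup|Y-1|\le1/2$. In this range $|\partial_YG|\le4\bar\epsilon$, so integrating Eq. (4.12) gives $2b\ge F-4\bar\epsilon L_b\,b$. The smallest mismatch achievable by any classical model therefore satisfies

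$$
\frac{F}{2+4\bar\epsilon L_b}\le\inf b\le\frac{F}{1-\bar\epsilon}\qquad(s=0). \tag{4.13}
$$

For this prescription, the part of the signal that no change of potential can remove is of the order of the depleted fraction itself.

### E. CMB Multipoles

We choose the interval so that the modes contributing to the CMB start well inside the horizon and are frozen at its end. As usual, we take them to be conserved afterwards. The twin's small offset in $a$ and $H$ at $n_f$ can be removed during the remaining e-foldings, so both models can share the same later history.

In linear theory, the temperature and polarisation coefficients form a Gaussian vector of some dimension $d$. Its covariance is $C=C_s+C_t+C_{\rm noise}$. All three terms are positive semi-definite, and $C_t$ is the integral of $\mathcal P_t(k)$ against a positive semi-definite kernel.

With $\nu=37F$, Result 4 gives $e^{-\nu}C\le\tilde C\le e^{\nu}C$. The eigenvalues $\lambda_j$ of $C^{-1}\tilde C$ thus lie in $[e^{-\nu},e^{\nu}]$, and the Kullback–Leibler divergence between the two models obeys

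$$
D=\frac12\sum_{j=1}^d(\lambda_j-1-\ln\lambda_j)\le\frac d2\,(e^\nu-1-\nu). \tag{4.14}
$$

By Pinsker's inequality [13], the probabilities that the two models assign to any event differ by at most $\sqrt{D/2}$. This applies in particular to the outcome of any statistical test.

As an example, take noiseless, full-sky $T$, $E$ and $B$ data up to $\ell=3000$, so that $d<2.8\times10^7$. Take an interval of 30 e-foldings with $\epsilon\le1/10$ and $N\ge5\times10^{10}$. The last condition means $\mathcal P_t\lesssim10^{-10}$, as implied by present limits. The two bounds in Eq. (2.6) then give:

| Assumption on $\mathcal P_s$ of Eq. (2.4) over the interval | $F$ | $D$ | $\sqrt{D/2}$ |
|---|---|---|---|
| $\mathcal P_s\le3\times10^{-9}$ | $<8\times10^{-9}$ | $<10^{-6}$ | $<10^{-3}$ |
| none | $<2\times10^{-6}$ | $<0.04$ | $<0.15$ |

Consider a test that wrongly rejects the classical twin with probability 5%. In the first case, it detects depletion with probability below 5.1%. Even with arbitrary small-scale power, that probability stays below 20%.

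## V. Discussion and Outlook

We have replaced the numerical study of one potential by an exact solution for all of them. The conjecture of Ref. [2] is correct about the sign of $\Delta$. It is correct about the scale dependence for the class (4.3), but not in general. The suppression of *scalar* power is less robust, since it turns into an enhancement when the slower motion of the inflaton is included in the time delay.

The statement that the spectra are consistent with the standard ones can also be made much stronger. At fixed potential, $\delta$ can be of order one if $r$ is extremely small. Even then, Result 4 shows that the effect can be absorbed into the potential, up to a tensor correction of order $F$. A large-scale deficit produced by depletion would thus be fitted equally well by a classical model.

These conclusions rest on the mean-field equation (2.1) and the mode equations (4.9), which we have not derived from quantum gravity. Three limitations should be noted.

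First, the numerical estimates take $c$ of order one. A very large number of species [6] increases $F$ according to Eq. (2.6). The inflaton-free scenario of Ref. [7] has different dynamics and is not covered.

Second, the estimate of $r$ in Refs. [1,2] contains an extra factor $1+\chi$, where $\chi$ integrates the depletion over the entire past history. No such factor appears in our treatment, because Eq. (2.1) is autonomous and the state is specified by $N$ alone. If the factor is added as an independent memory effect, by replacing $\epsilon_z$ with $(1+\chi)\epsilon_z$, Result 4 still applies, now with $J\le F+2\int\epsilon|\chi|\,dn$. A history long enough to make $\chi$ of order one could then evade our numerical bounds.

Third, we have considered only Gaussian statistics. The shot noise of individual scatterings and the entanglement of the emitted quanta are not constrained by Result 4, and they are natural places to look for corpuscular signatures.

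## Appendix A: Construction of the Twin

Here a subscript $n$ denotes $d/dn$. Put $j=\epsilon_z-\epsilon_H$ and $\mu=1.3\,J$. Let $\mathcal K$ be the closed convex set of continuous functions $\xi$ on $[n_i,n_f]$ with $\sup|\xi|\le\mu$ and $\int|\xi|\,dn\le\mu$. For $\xi\in\mathcal K$, solve the linear equation

$$
u_n=2\epsilon_H(\xi-u)+2j\,(1+\xi),\qquad u(n_i)=0, \tag{A1}
$$

and define

$$
\psi=\frac{(1+\xi)\,u_n}{2(1+u)},\qquad (T\xi)(n)=-\int_n^{n_f}e^{\,n-n'}\psi(n')\,dn' . \tag{A2}
$$

Multiply Eq. (A1) by $\operatorname{sign}u$ and integrate. Since $0<\epsilon_H\le1/10$ and $J\le10^{-3}$,

$$
|u(n)|+2\int_{n_i}^n\epsilon_H|u|\,dn'\le B\equiv\frac\mu5+(1+\mu)J\le1.262\,J .
$$

Equation (A1) then gives $\int|u_n|\,dn\le2B$, and so

$$
\int|\psi|\,dn\le\frac{(1+\mu)B}{1-B}\le1.27\,J\le\mu .
$$

Both $\sup|T\xi|$ and $\int|T\xi|\,dn$ are bounded by $\int|\psi|\,dn$. Thus $T$ maps $\mathcal K$ into itself. The map is continuous in the supremum norm. Its image is relatively compact, because $(T\xi)_n=T\xi+\psi$ is uniformly bounded. Schauder's theorem therefore provides a fixed point, which satisfies $\xi_n=\xi+\psi$.

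For this fixed point, define functions of the same conformal time by

$$
\rho=\tfrac12\ln(1+u),\qquad \sigma=\rho-\ln(1+\xi),\qquad \tilde a=a\,e^{\sigma},\qquad \tilde H=H\,e^{-\rho}. \tag{A3}
$$

Differentiation gives $\sigma_n=-\xi/(1+\xi)$. Hence $\tilde a'/\tilde a=aH/(1+\xi)=\tilde a\tilde H$, which shows that $\tilde H$ is the Hubble rate of $\tilde a$. By Eq. (A1), its flow parameter is

$$
\tilde\epsilon=(1+\xi)(\epsilon_H+\rho_n)=\epsilon_z\,\frac{(1+\xi)^2}{1+u}=\epsilon_z\,e^{-2\sigma}. \tag{A4}
$$

It follows that $2\tilde a^2\tilde\epsilon=z^2$. The canonical inflaton that realises $\tilde a$ has the same scalar equation and initial data as the depleted model, so $\tilde{\mathcal P}_s=\mathcal P_s$.

Finally, $\xi\in\mathcal K$ and $u(n_i)=0$ imply

$$
|\sigma(n_i)|\le1.31\,J,\qquad \int|\sigma_n|\,dn\le1.31\,J,\qquad 0<\tilde\epsilon<\tfrac18 . \tag{A5}
$$

## Appendix B: Stability of the Tensor Spectrum

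We interpolate between the two histories by $a_t=a\,e^{t\sigma}$, with $0\le t\le1$. Write $w=a_t^2$, $\mathcal H=a_t'/a_t$ and $\beta=\mathcal H/k$.

Both end points obey $\mathcal H'\ge\frac78\mathcal H^2$. Since $\mathcal H$ is linear in $t$, convexity extends this inequality to all $t$. Thus $\beta$ increases with time, and

$$
\mathcal H\,d\eta\le\frac87\,\frac{d\beta}{\beta}. \tag{B1}
$$

The assumption $k\ge2(aH)_{n_i}$ ensures $\beta(\eta_i)<2/3$.

**Variation of the spectrum.** Let $g$ be the real solution of $(wg')'+k^2wg=0$ with $g(\eta_f)=0$ and $wg'(\eta_f)=1$. The function $\hat h=h/h(\eta_i)$ has initial data independent of $t$. Its derivative $\varphi=\partial_t\hat h$ therefore has zero initial data and satisfies

$$
(w\varphi')'+k^2w\varphi=-2\sigma'w\hat h' .
$$

Green's identity gives $\varphi(\eta_f)=2\int\sigma'wg\hat h'\,d\eta$. With the real solution $y=\operatorname{Re}[h/h(\eta_f)]$, we find

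$$
\partial_t\ln|h(\eta_f)|^2=-2\sigma(\eta_i)+4\int_{\eta_i}^{\eta_f}\sigma'\,w\,g\,y'\,d\eta . \tag{B2}
$$

To any real solution $v$ we associate the vector $\mathbf v=\sqrt w\,(kv,v')$, and we set $\Pi=|\mathbf y||\mathbf g|/k$. The Wronskian is $w(yg'-y'g)=1$. The Cauchy–Schwarz inequality then gives

$$
|w\,g\,y'|=\tfrac12\,\big|w(gy'+yg')-1\big|\le\tfrac12(\Pi+1). \tag{B3}
$$

The initial condition $h'=-ikh$ makes the vectors of the real and imaginary parts of $h/h(\eta_f)$ orthogonal at $\eta_i$. The imaginary part vanishes at $\eta_f$, so it is a non-zero multiple of $g$. Hence $\mathbf y\perp\mathbf g$ at $\eta_i$, and $\Pi(\eta_i)=1$. It remains to bound $\Pi$ at later times.

**Early times, $\beta\le2/3$.** For a real solution $v$, put

$$
E=|\mathbf v|^2,\qquad q=\frac{2kwvv'}{E}\in[-1,1],\qquad Q=E\,(1+\beta q).
$$

The mode equation gives $E'=2\mathcal Hw(k^2v^2-v'^2)$ and $Q'=2\mathcal H'wvv'$. Therefore

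$$
(\ln Q)'=\frac{\beta'q}{1+\beta q}\le\frac{\beta'}{1+\beta}.
$$

Integrating, and using $(1-\beta)E\le Q\le(1+\beta)E$, we get

$$
\frac{E(\eta)}{E(\eta_i)}\le\frac{1+\beta}{1-\beta}\le5 .
$$

The transfer matrix of $\mathbf v$ has unit determinant. Its squared singular values are thus $\Lambda$ and $1/\Lambda$, with $1\le\Lambda\le5$. Applying it to the orthogonal pair $\mathbf y,\mathbf g$ gives

$$
\Pi\le\tfrac12\left(\Lambda+\Lambda^{-1}\right)\le\tfrac{13}{5}. \tag{B4}
$$

**Late times, $\beta\ge2/3$.** Introduce the Prüfer angle by $\tan\vartheta=-kg/g'$, with $\vartheta(\eta_f)=0$. The formula for $E'$ shows that $(\ln|\mathbf g|)'=-\mathcal H\cos2\vartheta$ and $(\ln|\mathbf y|)'\le\mathcal H$. Hence

$$
(\ln\Pi)'\le\mathcal H\,(1-\cos2\vartheta),\qquad -\vartheta'=k-\mathcal H\sin2\vartheta , \tag{B5}
$$

where the second equation follows from the mode equation.

Follow $\vartheta$ backwards from $\eta_f$ while $\beta\ge1$. It cannot cross $0$, where $-\vartheta'>0$. Nor can it cross $\frac12\arcsin(1/\beta)$, where $\vartheta'=0$, because this barrier rises towards the past. In this range, therefore,

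$$
1-\cos2\vartheta\le\sin^22\vartheta\le\beta^{-2}.
$$

For $2/3\le\beta\le1$ we simply use $1-\cos2\vartheta\le2$. Combining Eqs. (B1), (B4) and (B5), we have at all times

$$
\ln\Pi\le\ln\frac{13}{5}+\frac87\left(2\ln\frac32+\frac12\right)<\ln12 . \tag{B6}
$$

Equation (B3) now gives $|wgy'|\le13/2$. Inserting this into Eq. (B2), integrating over $t$ and using Eq. (A5), we conclude that

$$
\left|\ln\frac{\tilde{\mathcal P}_t}{\mathcal P_t}\right|\le2\,|\sigma(\eta_i)|+26\int|\sigma'|\,d\eta\le28\times1.31\,J\le37\,J .
$$

This completes the proof of Result 4.
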